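\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\mev}{\,{\rm MeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\eps}{\epsilon}
\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 2cm
\begin{center}
{\large\bf The Largest Higgs-Mediated $\tau\to3\mu$ Rate\\
in the Supersymmetric Seesaw Model}
\end{center}
\vskip 1cm

\begin{abstract}
In the supersymmetric seesaw model, slepton mixing gives the neutral
Higgs bosons lepton-flavor-violating couplings which survive when the
superpartners are heavy. We determine how large a rate for $\tau\to3\mu$
they can produce. Treating the slepton mixing and the
$\tan\beta$-enhanced one-loop corrections to all orders, we show that the
lifetime of the vacuum bounds this rate for every heavy spectrum, whatever
its flavor structure and phases. For left-handed $\mu$--$\tau$ mixing, with
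universal right-handed masses and real parameters, we obtain a stronger
bound and construct spectra with long-lived vacua which come within a
factor of about three of it. Their rates are 100 to 400 times the estimate
of Babu and Kolda at the same $m_A$ and $\tan\beta$. At $\tan\beta=60$ the
maximum in this class lies between $0.8$ and $2.5$ times
$10^{-10}\,(2\tev/m_A)^4$.
\end{abstract}
\end{titlepage}

Neutrino oscillations show that lepton flavor is not conserved. If the
neutrino masses come from the seesaw mechanism, the source of this lepton
flavor violation (LFV) lies far above the weak scale, and in the Standard
Model it has no visible effect on charged leptons. The minimal
supersymmetric standard model (MSSM) behaves differently, because the heavy
neutrinos renormalize the slepton masses and leave them misaligned with the
lepton masses~\cite{seesawlfv}.

Babu and Kolda~\cite{bk} observed that slepton loops pass this misalignment
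on to the couplings of the neutral Higgs bosons. Using one mass insertion
and a degenerate spectrum, they estimated the Higgs-exchange branching
fraction to be
\begin{equation}
\Br_H(\tau\to3\mu)\simeq10^{-7}\left(\frac{\tan\beta}{60}\right)^6
\left(\frac{100\gev}{m_A}\right)^4,
\label{bk}
\end{equation}
with a further factor of four available at large $\mu$. When the
superpartners are light, photon exchange turns out to
dominate~\cite{light}, but only Higgs exchange survives at tree level in the
effective theory when they are heavy. Brignole and Rossi~\cite{br} computed
the couplings with exact slepton eigenstates, corrected a relative sign, and
gave a reference rate about three times Eq.~(\ref{bk}). The
$\tan\beta$-enhanced corrections have since been resummed in the general
MSSM~\cite{resum}. The largest coupling we know of is that of Kanemura
{\it et al.}~\cite{kanemura}, who raised $\mu$ to $25\tev$; it corresponds to
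about fifty times Eq.~(\ref{bk}). These numbers all refer to chosen spectra.
None is a maximum, since the bino loop grows without limit with $\mu$ and the
resummed coupling has a pole.

Large $\mu$ also destabilizes the vacuum. This is known to restrict
radiative fermion masses~\cite{radiative}, and numerical lifetime bounds
exist for individual slepton trilinear couplings~\cite{meta}. The work
closest to ours is by Aloni, Nir and Stamou~\cite{ans}, who used
charge-breaking minima to limit $h\to\tau\mu$. They kept the bino loop and
worked with an ansatz of two light, maximally mixed sleptons.

In this letter we bound $\Br_H(\tau\to3\mu)$ without any ansatz for the
spectrum. The main step is to show that a long-lived vacuum limits the norm
of the whole bino-induced lepton mass matrix to about $0.2\gev$. At
$\tan\beta=60$ this gives $\Br_H<3.8\times10^{-9}\,(2\tev/m_A)^4$ for
arbitrary slepton mass matrices and phases. For the $\mu$--$\tau$ flavor
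structure behind Eq.~(\ref{bk}) we determine the largest rate from both sides:
\begin{equation}
0.8\times10^{-10}\;<\;\left(\frac{m_A}{2\tev}\right)^4
\sup\Br_H(\tau\to3\mu)\;<\;2.5\times10^{-10}
\qquad(\tan\beta=60).
\label{main}
\end{equation}
The lower value exceeds all of the estimates above, and it comes from spectra
whose vacuum we prove to be long-lived. We return to $\mu\to3e$ at the end.

Our inequalities hold within the following standard approximations. The
superpartners are much heavier than $m_A$, which is much larger than
$v=174\gev$. They are integrated out at one loop, and all powers of
(loop factor)$\times\tan\beta$ are kept. Terms of relative order
$1/\tan\beta$, which include those from the $A$-terms, are dropped. We use
the tree-level potential for vacuum decay, and neglect running between
thresholds and final-state masses in the phase space. Throughout,
$\tan\beta\le60$, and the gauge couplings have their multi-TeV values
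$g^2=0.40$ and $g'^2=0.133$.

~

{\bf Slepton Mixing from the Seesaw.}
Let $m_L^2$ and $m_R^2$ be the $3\times3$ mass matrices of the doublet and
singlet sleptons, in the basis where the physical lepton mass matrix is
$M_E={\rm diag}(m_e,m_\mu,m_\tau)$. Running from a flavor-blind messenger
scale $M$ down to the Majorana scale $M_R$ gives, at leading
logarithm~\cite{seesawlfv,bk},
\begin{equation}
m_L^2\simeq m_0^2\left[{\bf 1}-\frac{(6+2a^2)\log(M/M_R)}{16\pi^2}\,
Y_\nu^\dagger Y_\nu\right],
\end{equation}
where $Y_\nu$ is the neutrino Yukawa matrix and $a=O(1)$. For the parameters
of Ref.~\cite{bk} the coefficient of $Y_\nu^\dagger Y_\nu$ is about $1/2$, and
all the $\mu$--$\tau$ entries of $Y_\nu^\dagger Y_\nu$ are near 1. One
eigenvalue of $m_L^2$ is then driven close to zero. A single mass insertion
cannot describe this situation, so we treat $m_L^2$ as an arbitrary positive
matrix.

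We will consider two cases. In the {\it general case}, $m_L^2$ and $m_R^2$ are
unrestricted, and $\mu$ and the gaugino masses $M_{1,2}$ are complex. In the
{\it $\mu$--$\tau$ case}, $m_R^2\propto{\bf 1}$, the matrix $m_L^2$ mixes only
the second and third generations, and $\mu$ and $M_{1,2}$ are real, of either
sign. No mass ratio is restricted in either case.

~

{\bf Higgs Couplings to All Orders.}
Below the superpartner masses the Yukawa interactions are
\begin{equation}
-{\cal L}=\bar E_R\left(YH_d^0+ZH_u^{0*}\right)E_L+h.c.,\qquad
Z=\sum_{a,b}\eps_{ab}\,P_aYQ_b .
\end{equation}
Here $P_a$ and $Q_b$ project onto the eigenstates of $m_R^2$ and $m_L^2$, with
eigenvalues $r_a$ and $l_b$. The one-loop coefficients are~\cite{br}
\begin{align}
\eps_{ab}={}&a_1\mu M_1\left[I(M_1^2,r_a,l_b)+\tfrac12I(M_1^2,\mu^2,l_b)
-I(M_1^2,\mu^2,r_a)\right]\nonumber\\
&-a_2\mu M_2\,I(M_2^2,\mu^2,l_b),
\label{eps}
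\end{align}
where $a_1=g'^2/16\pi^2$, $a_2=3g^2/32\pi^2$ and
\begin{equation}
I(a,b,c)=\int_0^\infty\!\frac{t\,dt}{(t+a)(t+b)(t+c)}
=\frac{ab\log\frac ab+bc\log\frac bc+ca\log\frac ca}{(a-b)(b-c)(a-c)} .
\end{equation}
Moduli are understood in the arguments of $I$, and our sign of $\mu$ is
opposite to that of Ref.~\cite{br}. We call the first term of Eq.~(\ref{eps})
the bino loop and the other three the higgsino loops.

The lepton masses are $M_E=v(Y\cos\beta+Z\sin\beta)$. Multiplying this by
$P_a$ on the left and $Q_b$ on the right solves it for $Y$:
\begin{equation}
N\equiv v\cos\beta\;Y=\sum_{a,b}\frac{P_aM_EQ_b}{1+\eps_{ab}\tan\beta}.
\label{N}
\end{equation}
This is a compact form of the resummation of Ref.~\cite{resum}, exact in the
slepton mixing.

The states $H^0$ and $A^0$ form one complex scalar of mass $m_A$, with coupling
$\Gamma=Y\sin\beta-Z\cos\beta\simeq N\tan\beta/v$. Its exchange generates
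$|\bar E_R\Gamma E_L|^2/m_A^2$. An operator
$(\bar\mu_L\tau_R)(\bar\mu_R\mu_L)$ with coefficient $G$ contributes
$|G|^2/(32G_F^2)$ to $\Br(\tau\to3\mu)/\Br(\tau\to e\nu\bar\nu)$, and so does
its mirror image. With $v^{-2}=2\sqrt2G_F$ we find
\begin{align}
\Br_H(\tau\to3\mu)&=\Br(\tau\to e\nu\bar\nu)\,
\frac{m_\mu^2m_\tau^2\tan^4\beta}{4m_A^4}\,R\nonumber\\
&=1.27\times10^{-9}\left(\frac{\tan\beta}{60}\right)^4
\left(\frac{2\tev}{m_A}\right)^4R,
\label{rate}
\end{align}
where
\begin{equation}
R=\frac{|N_{22}|^2\left(|N_{32}|^2+|N_{23}|^2\right)}{m_\mu^2m_\tau^2}.
\end{equation}
Equation~(\ref{bk}) corresponds to $R=(4\times10^{-4}\tan\beta)^2$. Our task is
to maximize $R$.

We need two properties of the loop function. Define
$J(a,b)=\int_0^\infty t^2\,dt/[(t+a)(t+b)]^2$. Since
$\int_0^\infty M^2dt/(t+M^2)^2=1$, the Cauchy--Schwarz inequality gives
$|M|\,I(M^2,a,b)\le\sqrt{J(a,b)}$. Furthermore,
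\begin{equation}
J(a,b)\le\frac1{a+b},\qquad
J(a,b)\le\frac{4}{3(\sqrt a+\sqrt b)^2}.
\label{J}
\end{equation}
The first inequality follows from $(t+a)(t+b)\ge t(t+a+b)$. For the second, put
$p=\sqrt{ab}$, $\omega=(\sqrt a+\sqrt b)^2$ and $z=\sqrt t-p/\sqrt t$. Then
\[
J=\int_{-\infty}^\infty\frac{z^2+2p}{\sqrt{z^2+4p}}\,
\frac{dz}{(z^2+\omega)^2}.
\]
At fixed $\omega$ the integrand increases with $p$. Hence $J$ is largest at
$a=b$, where it equals $1/(3a)=4/(3\omega)$.

The higgsino loops can now be bounded for all spectra. By Eq.~(\ref{J}), the
functions $f_i(m^2)=|\mu M_i|\,I(M_i^2,\mu^2,m^2)$ lie between 0 and 1. Let
$\phi_i=\arg(\mu M_i)$ and
\begin{equation}
x_i=a_i\tan\beta,\qquad x=x_1+x_2<0.28,\qquad d=\frac{x}{1-x}.
\end{equation}
For any constant $\eta\in[0,1]$, the relation between $M_E$ and $N$ can be
written as
\begin{equation}
M_E=N\left[1+h(m_L^2)\right]+CN+D,
\label{split}
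\end{equation}
where
\begin{align}
h(m^2)&=-x_2e^{i\phi_2}f_2(m^2)
+x_1e^{i\phi_1}\left[\tfrac12f_1(m^2)-\eta\right],\nonumber\\
C&=x_1e^{i\phi_1}\left[\eta-f_1(m_R^2)\right],\nonumber\\
D&=a_1v\,\mu M_1\int_0^\infty\frac{t\,dt}{t+|M_1|^2}\,
(t+m_R^2)^{-1}\,Y\,(t+m_L^2)^{-1}.
\label{D}
\end{align}
Every value of $h$ lies within $x/2$ of the point
$z_0=-\frac12x_2e^{i\phi_2}+(\frac12-\eta)x_1e^{i\phi_1}$, and $|z_0|\le x/2$.
The map $z\mapsto1/(1+z)$ sends this disc to a disc of radius
$(x/2)/(|1+z_0|^2-x^2/4)\le d/2$, whose points have modulus at most $1+d$. The
matrix $K^0=[1+h(m_L^2)]^{-1}$ is normal, so
\begin{equation}
\|K^0\|\le1+d,\qquad\|K^0-k_*{\bf 1}\|\le d/2
\label{K0}
\end{equation}
for some number $k_*$. Here $\|\cdot\|$ denotes the largest singular value.
Only the bino mass matrix $D$ remains uncontrolled.

~

{\bf The Lifetime of the Vacuum.}
On the scale of the slepton masses our vacuum is at the origin of field space.
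The potential for the Higgs and slepton fields is
\begin{equation}
V=V_H+|m_L\tilde L|^2+|m_R\tilde E|^2
-\left[\mu^*\tilde E^\dagger Y(H_u^\dagger\tilde L)+h.c.\right]+V_F+V_D .
\end{equation}
The Higgs mass term $V_H$ is non-negative and vanishes along the light doublet,
which is $H_u$ at large $\tan\beta$. The quartic terms $V_F$ and $V_D$ are also
non-negative. We will show that for any flavor structure the lifetime is
governed by one number,
\begin{equation}
\rho=\max_{e,\ell}\;\frac{|\mu|\,|e^\dagger Y\ell|}
{|e|\,|m_L\ell|+|\ell|\,|m_Re|},
\label{rho}
\end{equation}
where $e$ and $\ell$ run over all non-zero flavor vectors.

The decay rate per unit volume is of order $m^4e^{-S}$, where $S$ is the least
bounce action and $m$ is the mass scale of the bounce~\cite{coleman}. Survival
to the present requires $S>400$, and $S>440$ is enough for $m$ up to about
$10^6\gev$. Let $T$ and $U$ be the kinetic and potential parts of the Euclidean
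action. The variational principle of Ref.~\cite{cgm} states that
$S\le T^2/(-4U)$ for every configuration with $U<0$ which vanishes at infinity.

We first find a necessary condition. Take unit vectors $e,\ell$ which attain
Eq.~(\ref{rho}), with phases that make the cubic term negative. Write
$\tilde m_\ell=|m_L\ell|$, $\tilde m_e=|m_Re|$ and
$\tan^2\chi=\tilde m_\ell/\tilde m_e$. Set $H_u^0=\varphi$, and set the charged
doublet and singlet sleptons equal to $\varphi\,\ell\cos\chi$ and
$\varphi\,e\sin\chi$. The kinetic term is $2(\partial\varphi)^2$, and
\[
V=\bar m^2\varphi^2-2\rho\,\bar m\,\varphi^3+\Lambda\varphi^4,\qquad
\bar m^2=\tilde m_\ell\tilde m_e,
\]
\[
\Lambda=|e^\dagger Y\ell|^2\sin^2\!\chi\cos^2\!\chi
+\frac{g^2}8(1+\cos^2\!\chi)^2+\frac{9g'^2}8\sin^4\!\chi .
\]
The gauge part of $\Lambda$ is convex in $\cos^2\chi$, and $g^2\ge3g'^2$.
Therefore $\Lambda\le y^2/4+g^2/2$, where $y=\|Y\|$. For the profile
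$\varphi=\varphi_0e^{-r^2/r_0^2}$ we have
$\int(\partial\varphi)^2=\pi^2r_0^2\varphi_0^2$ and
$\int\varphi^k=\pi^2r_0^4\varphi_0^k/k^2$. Choosing
$\varphi_0=9\bar m/(4\rho)$ gives
\[
S\le\frac{\pi^2}{4\rho^2/81-\Lambda/16}
\]
whenever the denominator is positive. Thus $S>400$ implies
\begin{equation}
\rho\le\rho_+(y)\equiv\sqrt{0.753+0.317\,y^2}.
\label{nec}
\end{equation}

Next we find a sufficient condition, by bounding $S$ from below in the spirit
of Ref.~\cite{st}. Suppose $\rho\le0.6$. Use an SU(2) rotation to make $H_u$
neutral, and let $\tilde e_L$ be the charged component of $\tilde L$. By
Eq.~(\ref{rho}), the modulus of the cubic term is at most
\[
2\rho|H_u|\left(|\tilde E||m_L\tilde e_L|+|\tilde e_L||m_R\tilde E|\right)
\le|m_L\tilde e_L|^2+|m_R\tilde E|^2+\rho^2|H_u|^2\Sigma,
\]
where $\Sigma=|\tilde e_L|^2+|\tilde E|^2$. We take the squarks much heavier
than $\mu$, so that their cubic terms are negligible by the same estimate.

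Let ${\cal D}=\sum_i({\cal Y}_i-3T_{3i})|\Phi_i|^2$, where ${\cal Y}$ is
hypercharge and $\Phi$ collects all the MSSM scalars. The Cauchy--Schwarz
inequality gives $V_D\ge\gamma{\cal D}^2$ with
$\gamma=(18/g^2+2/g'^2)^{-1}=0.01666$. Hence
\[
-V\le W\equiv0.36\,|H_u|^2\Sigma-\gamma{\cal D}^2 .
\]
Since $W$ is homogeneous, we may set $|\Phi|=1$. Put
$\sigma=|H_u|^2+\Sigma\le1$ and $\zeta=|H_u|^2-\Sigma$, so that
$W=0.09(\sigma^2-\zeta^2)-\gamma{\cal D}^2$. If $\sigma\le0.8$, then
$W\le0.0576$. Otherwise, note that the charge ${\cal Y}-3T_3$ is 2 for
$H_u^0$, is 1 for the fields in $\Sigma$, and is at least $-2$ for all others.
This gives ${\cal D}\ge(7\sigma+\zeta-4)/2$. Using
${\cal D}^2\ge3{\cal D}-9/4$ and maximizing over $\zeta$, we get
\[
W\le0.09\,\sigma^2-\gamma\,(10.5\,\sigma-8.25)+6.25\,\gamma^2 .
\]
The right side is convex and is below $0.057$ at both $\sigma=0.8$ and
$\sigma=1$. So $V\ge-\lambda|\Phi|^4$ everywhere, with $\lambda=0.0576$.

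Any bounce is stationary under dilatations, so it has $T=-2U$ and action at
least $T/2$. The sharp Sobolev inequality~\cite{talenti}, applied to $|\Phi|$,
gives $\int|\Phi|^4\le3T^2/(32\pi^2)$. Hence $T/2\le3\lambda T^2/(32\pi^2)$,
and
\begin{equation}
\rho\le0.6\quad\Longrightarrow\quad S\ge\frac{8\pi^2}{3\lambda}>450 .
\label{suff}
\end{equation}
This covers tunneling in every direction of the MSSM field space.

The same number $\rho$ controls the bino loop. For unit vectors $u,w$, let
$e=(t+m_R^2)^{-1}u$ and $\ell=(t+m_L^2)^{-1}w$. Equation~(\ref{rho}) gives
\begin{align*}
|\mu|^2|e^\dagger Y\ell|^2
&\le2\rho^2\left(|e|^2|m_L\ell|^2+|\ell|^2|m_Re|^2\right)\\
&=2\rho^2\sum_{a,b}\frac{|P_au|^2|Q_bw|^2\,(r_a+l_b)}{(t+r_a)^2(t+l_b)^2}.
\end{align*}
We insert this into Eq.~(\ref{D}) and apply the Cauchy--Schwarz inequality to
the $t$ integral:
\[
|u^\dagger Dw|^2\le2(\rho\,a_1v)^2\sum_{a,b}|P_au|^2|Q_bw|^2\,
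(r_a+l_b)\,J(r_a,l_b).
\]
By Eq.~(\ref{J}) the sum is at most 1. Therefore
\begin{equation}
\|D\|\le\sqrt2\,\rho\,a_1v,\qquad a_1v=146.5\mev .
\label{Dbound}
\end{equation}
Every superpartner mass and mixing angle has dropped out.

It remains to bound $y$. Choose $\eta=1/2$, so that $\|C\|\le x_1/2$ and
$\|CN\|\le a_1vy/2$. Equation~(\ref{split}) becomes
\begin{equation}
N=M_EK^0+F,\qquad
\|F\|\le\Delta_G\equiv(1+d)\,a_1v\left[\sqrt2\,\rho_+(y)+\frac y2\right].
\label{F}
\end{equation}
It follows that $y\le\tan\beta\,[(1+d)m_\tau+\Delta_G]/v$. The right side
divided by $y$ decreases with $y$, and at $y=1$ it is less than
$0.99\tan\beta/60$. Thus $y<1$, and substituting back gives
$y<\tan\beta/60$. From now on $\rho_+$ and $\Delta_G$ are evaluated at
$y=\tan\beta/60$. In particular, $\rho_+<1.035$.

~

{\bf The Largest Tau Decay Rate.}
We start with the general case. By Eq.~(\ref{K0}), $|K^0_{22}|\le1+d$, while
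$|K^0_{32}|$ and $|K^0_{23}|$ are at most $d/2$. Each row and column of $F$ has
length at most $\Delta_G$. If $|F_{22}|=\Delta_G\cos\psi$, then $|F_{32}|$ and
$|F_{23}|$ are therefore at most $\Delta_G\sin\psi$. The triangle inequality
gives
\[
m_\mu m_\tau\sqrt R\le(p_1+\Delta_G\cos\psi)(p_2+\sqrt2\,\Delta_G\sin\psi),
\]
where $p_1=(1+d)m_\mu$ and $p_2=\frac d2\sqrt{m_\tau^2+m_\mu^2}$. Maximizing
the terms linear and quadratic in $\Delta_G$ separately, we conclude that every
spectrum with a long-lived vacuum obeys
\begin{equation}
R\le\frac1{m_\mu^2m_\tau^2}\left[p_1p_2+\Delta_G\sqrt{2p_1^2+p_2^2}
+\frac{\Delta_G^2}{\sqrt2}\right]^2 .
\label{general}
\end{equation}
The right side depends only on $\tan\beta$.

In the $\mu$--$\tau$ case we can do considerably better. Choose
$\eta=f_1(m_R^2)$, so that $C=0$. After a rephasing, the doublet eigenstates in
the $\mu$--$\tau$ plane are $w_1=(c,s)$ and $w_2=(-s,c)$, with $c^2+s^2=1$ and
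$0\le s\le c$. Their masses $m_1$ and $m_2$ may be in either order.
Equation~(\ref{N}) reduces in this plane to $N=M_E\sum_jk_jw_jw_j^\dagger$,
with
\begin{equation}
k_j=\frac1{1+h(m_j^2)+b_j},\qquad b_j=x_1\mu M_1I(M_1^2,m_R^2,m_j^2),
\label{k}
\end{equation}
so that
\begin{equation}
R=\left(1+\frac{m_\mu^2}{m_\tau^2}\right)
s^2c^2\,(k_1-k_2)^2\,(c^2k_1+s^2k_2)^2 .
\label{R2}
\end{equation}

Write $k_j=k_j^0(1-u_j)$, where $k_j^0=1/[1+h(m_j^2)]$ and $u_j=b_jk_j$. By
Eq.~(\ref{K0}), $0<k_j^0\le1+d$ and $d'\equiv|k_1^0-k_2^0|\le d$. Define
$n_j=|M_Ew_j|$, that is,
\[
n_1^2=c^2m_\mu^2+s^2m_\tau^2,\qquad n_2^2=s^2m_\mu^2+c^2m_\tau^2,
\qquad n_1\le n_2 .
\]
Then $|Yw_j|=|k_j|n_j\tan\beta/v$. Taking $\ell=w_j$ and $e=Yw_j$ in
Eq.~(\ref{rho}) shows that $|\mu||Yw_j|\le\rho_+(m_j+m_R)$. The second
inequality of Eq.~(\ref{J}) now gives
\begin{equation}
|u_j|\,n_j=a_1v\,|M_1|\,I(M_1^2,m_R^2,m_j^2)\,|\mu||Yw_j|
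\le\delta\equiv\frac2{\sqrt3}\,\rho_+a_1v<176\mev .
\label{u}
\end{equation}
Since $n_2\ge m_\tau/\sqrt2$, we have $|u_2|\le\delta/n_2<0.15$, and so
$k_2>0$. Let
\[
\Delta=(1+d)\,\delta,\qquad q=d+\Delta/n_1 .
\]

Suppose first that $k_1>0$. Both $u_j$ then have the sign of $\mu M_1$, so
$|k_1^0u_1-k_2^0u_2|\le\Delta/n_1$. Also $c^2k_1^0+s^2k_2^0\le1+d-s^2d'$. Hence
\[
|k_1-k_2|\,|c^2k_1+s^2k_2|\le\left(d'+\frac\Delta{n_1}\right)
\left(1+d-s^2d'+\frac{c^2\Delta}{n_1}+\frac{s^2\Delta}{n_2}\right).
\]
Because $s\le c$, the right side increases with $d'$ on $[0,d]$. At $d'=d$ it
equals $q\,(1+c^2q+s^2\Delta/n_2)$.

Suppose instead that $k_1<0$, which means that we are beyond the pole of
Eq.~(\ref{k}). Then $1<u_1\le\delta/n_1\le\delta/m_\mu<2$. The terms $c^2k_1$
and $s^2k_2$ have opposite signs and each has modulus below $1+d$, so
$|c^2k_1+s^2k_2|<1+d$. Since $n_1<\delta$, we also have
$|k_1-k_2|\le q(1+n_1/n_2)<1.15\,q$ and $q>1+2d$. The last inequality gives
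$1+c^2q>\frac32+d>1.15(1+d)$, so the previous bound holds here as well.

We conclude that in the $\mu$--$\tau$ case a long-lived vacuum requires
\begin{equation}
R\le\left(1+\frac{m_\mu^2}{m_\tau^2}\right)\max_{0\le s\le1/\sqrt2}
\left[sc\,q\left(1+c^2q+\frac{s^2\Delta}{n_2}\right)\right]^2 .
\label{mutau}
\end{equation}
If the loops proportional to $a_1$ are dropped, then $\Delta=0$, $q=d$, and this
bound is the exact supremum. It is approached for
$m_1\ll\mu=M_2\ll m_2,m_R$, where $k_1\to1+d$ and $k_2\to1$.

To see how close one can come with all loops present, we keep one doublet $w_1$
light and make the others much heavier than $\mu$, as in Ref.~\cite{ans}. We
leave the mixing angle free and take $M_2=\mu>0$ and $M_1<0$, so that the wino
and bino loops add. In this limit
\begin{equation}
\rho=\frac{\mu\,k_1n_1\tan\beta}{v\,(m_1+m_R)},
\end{equation}
since the heavy doublets change Eq.~(\ref{rho}) only by $O(\mu y/m_2)$.
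Table~\ref{tab} lists four such spectra, with $R$ evaluated from
Eqs.~(\ref{k}) and~(\ref{R2}). Each has $\rho<0.6$, so its vacuum is long-lived
by Eq.~(\ref{suff}). The inequality is strict, so spectra with finite mass
ratios come arbitrarily close to the listed rates.

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
\hline
$\tan\beta$ & 10 & 20 & 40 & 60\\
\hline
$m_1/\mu$ & 0.02 & 0.05 & $\to0$ & $\to0$\\
$m_R/\mu$ & 0.02 & 0.05 & 0.5 & 0.87\\
$-M_1/\mu$ & 0.04 & 0.10 & 0.5 & 0.87\\
$s$ & 0.158 & 0.206 & 0.57 & 0.60\\
$k_1$ & 1.379 & 1.355 & 1.275 & 1.398\\
$k_2$ & 0.998 & 0.993 & 0.981 & 0.974\\
$\rho$ & 0.594 & 0.592 & 0.596 & 0.593\\
{\bf $R$ attained} & {\bf 0.0066} & {\bf 0.0095} & {\bf 0.026} & {\bf 0.064}\\
\hline
$d$ & 0.0487 & 0.1023 & 0.2280 & 0.3860\\
$\Delta$ (MeV) & 154.9 & 165.6 & 196.5 & 242.6\\
$s$ at the maximum & 0.095 & 0.11 & 0.45 & 0.48\\
{\bf Bound (\ref{mutau})} & {\bf 0.021} & {\bf 0.030} & {\bf 0.071}
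& {\bf 0.192}\\
\hline
$\Delta_G$ (MeV) & 203 & 230 & 301 & 399\\
{\bf Bound (\ref{general})} & {\bf 0.13} & {\bf 0.24} & {\bf 0.85}
& {\bf 2.96}\\
\hline
$R$ from Eq.~(\ref{bk}) & $1.6\times10^{-5}$ & $6.4\times10^{-5}$
& $2.6\times10^{-4}$ & $5.8\times10^{-4}$\\
\hline
\end{tabular}
\caption{Spectra with long-lived vacua and their values of $R$, followed by the
upper bounds on $R$ in the $\mu$--$\tau$ case and in the general case. Attained
values are rounded down and bounds are rounded up.}
\label{tab}
\end{table}

At each value of $\tan\beta$ in the table, the attained rate is within a factor
of about three of Eq.~(\ref{mutau}) and is 100 to 400 times Eq.~(\ref{bk}).
Inserting the last column into Eq.~(\ref{rate}) proves Eq.~(\ref{main}).

~

{\bf Discussion.}
The gain over Eq.~(\ref{bk}) has three sources. Widely split doublets remove the
cancellation between slepton eigenstates, the wino and bino loops add, and the
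same loops enlarge the flavor-conserving muon vertex. The largest rate also
does not follow the familiar $\tan^6\beta$ law. Vacuum decay limits $\mu Y$
rather than $\mu$, so the bino loop can supply a mass of order $m_\mu$ even at
moderate $\tan\beta$. There the maximum scales roughly as $\tan^4\beta$, and
our best spectra have small slepton mixing.

The lifetime condition removes some spectra considered earlier. That of
Ref.~\cite{kanemura}, with $\tan\beta=60$, $\mu=25\tev$ and sleptons near
$2\tev$, has $\rho\gtrsim3$ and violates Eq.~(\ref{nec}). It gives $R\simeq0.03$
in the rate formula used there. The last column of Table~\ref{tab} reaches twice
that value with a long-lived vacuum.

The present limit on $\Br(\tau\to3\mu)$ is $1.9\times10^{-8}$~\cite{limit}. The
projected sensitivities are $4.5\times10^{-10}$ at Belle~II and
$2.4\times10^{-11}$ at FCC-ee~\cite{fcc}. By Eq.~(\ref{general}), Higgs exchange
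cannot reach the present limit for any spectrum once $m_A>1.4\tev$. By
Eq.~(\ref{mutau}), in the $\mu$--$\tau$ case it is beyond the reach of Belle~II
once $m_A>1.75\tev$. FCC-ee, however, would be sensitive to our $\tan\beta=60$
spectrum up to $m_A\simeq2.7\tev$, whereas Eq.~(\ref{bk}) would end its reach
near $0.8\tev$. The difference matters because of the searches for
$H/A\to\tau\tau$. In the $M_h^{125}$ benchmark, ATLAS excludes $\tan\beta>8$ at
$m_A=1\tev$ and $\tan\beta>19$ at $1.5\tev$~\cite{atlas}. We have not recast
these limits for our spectra.

The same mechanism can remove the electron Yukawa suppression from $\mu\to3e$.
Equations~(\ref{rate}) and~(\ref{general}) apply to that decay after the
replacement $(\mu,\tau)\to(e,\mu)$. Take $\tan\beta=60$ and one light doublet in
the $e$--$\mu$ plane, with $s/c=m_e/m_\mu$. Let $m_1=m_R=-M_1/2$, and adjust
$\mu=M_2\simeq27\,m_1$ so that $k_1=170$. Then $\rho=0.58$, both $|N_{11}|$ and
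$|N_{21}|$ are close to $87\mev$, and
\begin{equation}
\Br_H(\mu\to3e)\simeq1.1\times10^{-11}\left(\frac{2\tev}{m_A}\right)^4 .
\end{equation}
This is more than $10^7$ times the estimate of Ref.~\cite{bk}. The price is a
cancellation of one part in 170 in the electron mass. The limit of
$10^{-12}$~\cite{sindrum} already requires $m_A>3.6\tev$ for this spectrum, and
$\mu$--$e$ conversion through the same vertex~\cite{kitano} will constrain it
further.

Finally, we note the limits of these results. They concern tree-level Higgs
exchange. Both $R$ and $\rho$ are unchanged when all superpartner masses are
scaled together, so the superpartner dipoles can be made negligible, but dipoles
from Higgs loops~\cite{paradisi} remain and are not part of $\Br_H$. The spectra
of Table~\ref{tab} are specified at low energy and are strongly split. We have
not derived them from a model of supersymmetry breaking, nor imposed the
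measured Higgs mass. Such requirements could lower the attainable rate, but
cannot weaken the upper bounds. We also do not expect Eq.~(\ref{general}) to be
saturated, and the exact maximum with right-handed mixing remains open.

\end{document}
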